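\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\bbR}{\mathbb R}
\newcommand{\n}{\mathbf n}
\DeclareMathOperator{\ind}{ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Larger index gaps for symmetric shrinkers\\ of the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liu proved that an $SO(2)$-invariant shrinker has index at least 3 if the radial component of its normal changes sign. We prove the bound $(m+1)(N-1)$ for $SO(m)$-invariant shrinkers on which this component has $N$ nodal domains. We also show that Angenent's torus in $\bbR^{n+1}$ has index at least $n(n+3)/2$. In $\bbR^3$, every immersed shrinker of revolution that is not simply connected, apart from the round cylinder, has index at least 5, and only Angenent's torus can attain this value.
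\end{abstract}

\section{Introduction}
A hypersurface $\Sigma^n$ in $\bbR^{n+1}$ with unit normal $\n$ is a shrinker if
\begin{equation*}
H=\tfrac12\,x\cdot\n .
\end{equation*}
Shrinkers model the singularities of mean curvature flow, and they are the critical points of the Gaussian area. Colding and Minicozzi \cite{cm} showed that, once translations and dilations are discounted, the only stable ones are planes, spheres and cylinders. The $F$-index and the entropy index, defined by Liu \cite{liu}, measure how unstable the others are.

The main theorem of \cite{liu} says that the $F$-index is at least 3 if $\Sigma$ is $SO(2)$-invariant and the radial component of $\n$ changes sign. The same bound follows for every shrinker of revolution other than the plane, the sphere and the cylinder. For tori of revolution in $\bbR^3$, Berchenko-Kogan \cite{bk1} found a lower bound linear in the entropy, which is better than 3 once the entropy exceeds about $4.5$. He also computed numerically that Angenent's torus \cite{angenent} has index 5 \cite{bk2}. Without symmetry, there are gap theorems corresponding to $F$-index 1 \cite{hussey,impera} and bounds in terms of the topology \cite{mcgonagle,irs,aiex}.

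In three dimensions our results give the following. Throughout the paper, shrinkers are connected, oriented, immersed, and of polynomial volume growth.

\begin{thm}\label{3d}
Let $\Sigma^2$ be a rotationally symmetric shrinker in $\bbR^3$ whose image is not a plane, a sphere or a cylinder.
\begin{enumerate}[(i)]
\item If $\Sigma$ is not simply connected, its $F$-index and entropy index are at least 5. Both are at least 6 unless the image of $\Sigma$ is Angenent's torus.
\item If $\Sigma$ is closed, both indices are at least 4.
\end{enumerate}
\end{thm}

According to the numerical computation in \cite{bk2}, the constant 5 is optimal. We do not prove the matching upper bound.

Our general theorem holds in all dimensions. Let $SO(m)$ act on the first $m$ coordinates, let $r$ be the distance to its fixed subspace (the \emph{axis}), and let $e_r$ be the Euclidean gradient of $r$.

\begin{thm}\label{main}
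Let $\Sigma^n$ be an $SO(m)$-invariant shrinker in $\bbR^{n+1}$, with $m\ge2$. If $e_r\cdot\n$ has at least $N$ nodal domains, then the $F$-index of $\Sigma$ is at least $(m+1)(N-1)$.
\end{thm}

Liu's theorem is the case $m=N=2$. For $m=n$ we can say more. Define a \emph{fold} to be an orbit off the axis on which $e_r\cdot\n=0$. Call $\Sigma$ \emph{exceptional} if it meets the axis, has exactly one fold, and has no umbilic points off the axis.

\begin{thm}\label{rev}
Let $\Sigma^n$, $n\ge2$, be an $SO(n)$-invariant shrinker whose image is not a plane, a sphere or a cylinder.
\begin{enumerate}[(i)]
\item If the image of $\Sigma$ is Angenent's torus, its $F$-index is at least $n(n+3)/2$.
\item If $\Sigma$ is exceptional, its $F$-index is at least $n+1$, and at least $n+2$ if $\Sigma$ is closed.
\item In all other cases the $F$-index is at least $2n+2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{entropycor}
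The bounds of Theorems \ref{main} and \ref{rev} also hold for the entropy index.
\end{cor}

These statements are proved in Section~\ref{proofs}. In Section~\ref{finite} we show that for embedded shrinkers no continuous symmetry is needed: $m$ suitable reflections already give $F$-index at least $m+1$.

Theorem~\ref{rev} applies to the immersed examples of Drugan \cite{drugan} and Drugan--Kleene \cite{dk}. An exceptional shrinker is diffeomorphic to $S^n$ or $\bbR^n$. It cannot be symmetric under the reflection that reverses the axis, since folds then occur in pairs. We have not been able to extend the bound 5 to exceptional surfaces in $\bbR^3$, and for the noncompact ones we only recover Liu's bound.

As in \cite{liu}, we separate variables. Unstable directions in mode 1 are counted by nodal domains of functions coming from Killing fields, a device familiar from minimal surface theory \cite{choe,mr}. Each such direction, and each infinitesimal tilt of the axis, also gives an unstable direction in mode 0. This proves Theorem~\ref{main}. For hypersurfaces of revolution, a Wronskian argument produces a third unstable direction in mode 1 unless $\Sigma$ is exceptional or its profile curve is a simple loop. In the latter case we prove that mode 2 is unstable. No Killing field is available in that mode, so a quantitative estimate is needed. It builds on the recent work of Perdomo--Wei \cite{pw} and Duan \cite{duan} on the shape of the loop.

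Theorem~\ref{3d}(i) may be viewed as a rotationally symmetric counterpart of Urbano's characterization of the Clifford torus by its index \cite{urbano}.

\section{Self-shrinkers}
\subsection{Definition and notation}
A \emph{shrinker} is a smooth, complete, connected, oriented immersed hypersurface with $H=\frac12x\cdot\n$ and polynomial volume growth. Such an immersion is proper \cite{cz}. We write
\begin{gather*}
[f]=(4\pi)^{-n/2}\int_\Sigma fe^{-\abs x^2/4},\qquad
Lf=\Delta f-\tfrac12x\cdot\nabla f+\left(\abs A^2+\tfrac12\right)f,\\
Q(f,g)=\left[\nabla f\cdot\nabla g-\left(\abs A^2+\tfrac12\right)fg\right],\qquad Q(f)=Q(f,f).
\end{gather*}
Thus $Q(f,g)=-[gLf]$ if $f$ is smooth and $g$ has compact support. By \cite[Theorem 5.2]{cm},
\begin{equation}\label{known}
LH=H,\qquad L(y\cdot\n)=\tfrac12\,y\cdot\n\quad(y\in\bbR^{n+1}).
\end{equation}
Since rotations preserve the shrinker equation, $L(Bx\cdot\n)=0$ for every skew-symmetric matrix $B$.

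We use the cutoff functions $\chi_R=\min\{1,(R+1-\abs x)_+\}$. If $\abs u$ is bounded by a polynomial in $\abs x$, the volume growth gives
\begin{equation}\label{cutoff}
[\abs{\nabla\chi_R}^2u^2]\to0\quad\text{as }R\to\infty .
\end{equation}

\subsection{Second variation and index}
Vary $\Sigma$ with normal speed $f\in C_c^\infty(\Sigma)$, and vary the center and scale of the Gaussian with speeds $y$ and $h$. By \cite[Theorem 4.14]{cm}, the second derivative of the Gaussian area is
\begin{equation}\label{secondvar}
Q(f)+\left[2fhH-h^2H^2+f\,y\cdot\n-\tfrac12(y\cdot\n)^2\right].
\end{equation}

\begin{defn}
A function $f\in C_c^\infty(\Sigma)$ is \emph{unstable} if \eqref{secondvar} is negative for all $y$ and $h$. The \emph{$F$-index} $\ind_F\Sigma$ is the supremum of the dimensions of spaces whose nonzero elements are all unstable. The \emph{Morse index} $\ind\Sigma$ is the supremum of the dimensions of subspaces of $C_c^\infty(\Sigma)$ on which $Q$ is negative definite.
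\end{defn}

By approximation, compactly supported $H^1$ functions give the same Morse index. Let $\mathcal T$ be the span of $H$ and the functions $y\cdot\n$. For closed shrinkers, compare the next lemma with \cite[Theorem 4.7]{bs}.

\begin{lemma}\label{morse}
We have $\ind_F\Sigma\ge\ind\Sigma-\dim\mathcal T\ge\ind\Sigma-(n+2)$.
\end{lemma}
\begin{proof}
Let $Q$ be negative definite on $V\subset C_c^\infty(\Sigma)$. The functions $f\in V$ with $[fu]=0$ for all $u\in\mathcal T$ form a subspace of codimension at most $\dim\mathcal T$. For these functions, \eqref{secondvar} is at most $Q(f)$.
\end{proof}

\section{Rotationally symmetric shrinkers}
\subsection{Definition and notation}
Write $\bbR^{n+1}=\bbR^m\times\bbR^l$ with $m\ge2$, and let $r\omega$, with $\omega\in S^{m-1}$, be the first component of $x$. We call $\Sigma$ \emph{$SO(m)$-invariant} if the fields $Bx$, $B\in\mathfrak{so}(m)$, are tangent to it. By Sard's theorem this holds whenever the image of $\Sigma$ is invariant. A function on $\Sigma$ is \emph{invariant} if the flows of these fields preserve it.

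\begin{lemma}\label{axis}
The set $\{r=0\}$ is empty or a submanifold of codimension $m$ in $\Sigma$. There is a smooth invariant function $\kappa_0$ with $e_i\cdot\n=\kappa_0x_i$ for $i\le m$. In particular $e_r\cdot\n=r\kappa_0$, and $e_r\cdot\n$ and $\kappa_0$ have the same number of nodal domains.
\end{lemma}
\begin{proof}
Tangency says that $x_i(e_j\cdot\n)=x_j(e_i\cdot\n)$ for $i,j\le m$, which defines $\kappa_0$ where $r>0$. At a point with $r=0$, differentiating $Bx\cdot\n=0$ gives $B\n=0$ for all $B\in\mathfrak{so}(m)$. Hence $\bbR^m$ is tangent there, and $x_1,\dots,x_m$ are part of a coordinate system. In these coordinates $e_1\cdot\n$ vanishes on $\{x_1=0\}$, so $\kappa_0=(e_1\cdot\n)/x_1$ extends smoothly. Finally, removing a submanifold of codimension at least 2 does not disconnect a domain.
\end{proof}

\subsection{Spherical modes}
Let $\mathcal U_0$ be the space of compactly supported invariant Lipschitz functions. For $k\ge1$, let $\mathcal U_k$ consist of those $u\in\mathcal U_0$ for which $u/r$ is bounded. Put
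\begin{equation*}
Q_k(u,w)=Q(u,w)+k(k+m-2)\left[uw/r^2\right].
\end{equation*}
Let $I_k$ be the supremum of the dimensions of subspaces of $\mathcal U_k$ on which $Q_k$ is negative definite.

\begin{lemma}\label{modes}
We have $\ind\Sigma\ge I_0+mI_1+\left(\frac{m(m+1)}2-1\right)I_2$.
\end{lemma}
\begin{proof}
Choose a basis of spherical harmonics that is orthonormal for the invariant probability measure on $S^{m-1}$. Let $Y$ and $\tilde Y$ be basis elements of degrees $k$ and $j$, and let $u\in\mathcal U_k$, $w\in\mathcal U_j$. The functions $uY(\omega)$ and $w\tilde Y(\omega)$ are Lipschitz. The gradients of $Y$ and $\tilde Y$ are tangent to the orbits, and those of $u$ and $w$ are orthogonal to them. The push-forward under $\omega$ of an invariant measure is a multiple of the round measure. Therefore
\begin{equation}\label{separation}
Q(uY,w\tilde Y)=\begin{cases}Q_k(u,w)&\text{if }Y=\tilde Y,\\0&\text{otherwise.}\end{cases}
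\end{equation}
The coefficients in the statement are the numbers of basis elements of degrees 0, 1 and 2.
\end{proof}

\begin{defn}
Let $u$ be polynomially bounded. It is a \emph{solution in mode 0} with eigenvalue $\lambda$ if it is smooth and invariant and $(L+\lambda)u=0$. It is a \emph{solution in mode 1} with eigenvalue $\lambda$ if $u=rv$, where $v$ is smooth and invariant and $(L+\lambda)(x_1v)=0$.
\end{defn}

By \eqref{separation}, a solution in mode $k$ satisfies $Q_k(u,w)=\lambda[uw]$ for all $w\in\mathcal U_k$. Let $u_\Omega$ equal $u$ on a union $\Omega$ of nodal domains and zero elsewhere. Taking $w=\chi_R^2u_\Omega$ gives
\begin{equation}\label{truncate}
Q_k(\chi_Ru_\Omega)=\lambda[\chi_R^2u_\Omega^2]+[\abs{\nabla\chi_R}^2u_\Omega^2].
\end{equation}

Let $a\in\bbR^l$. By \eqref{known}, $a\cdot\n$ is a solution in mode 0 and $e_r\cdot\n$ is a solution in mode 1, both with eigenvalue $-\frac12$. The rotation of the $(e_1,a)$-plane shows that
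\begin{equation*}
J_a=r\,(a\cdot\n-\kappa_0\,a\cdot x)=r\,a\cdot\n-(a\cdot x)\,e_r\cdot\n
\end{equation*}
is a solution in mode 1 with eigenvalue 0. If $J_a\equiv0$ for some $a\ne0$, then $\Sigma$ is invariant under the group $SO(m+1)$ acting on $\bbR^m\oplus\bbR a$.

\subsection{Profile curves}
Suppose that $m=n$, and let $z$ be the coordinate along the axis. Then $\Sigma$ finitely covers the hypersurface swept out by a curve $\gamma$ in the half-plane $r>0$. Either $\gamma$ is closed, and we traverse it once, or each of its two ends meets the axis orthogonally or goes to infinity. Functions on $\gamma$ lift to invariant functions on $\Sigma$, and
\begin{equation*}
[u]=c\int_\gamma u\,\sigma\,ds,\qquad \sigma=r^{n-1}e^{-\abs x^2/4},
\end{equation*}
with a constant $c>0$.

Let a dot denote the derivative in arclength $s$. Write $\n=(\cos\theta,\sin\theta)$ in the $(r,z)$-plane, and put $q(r)=\frac r2-\frac{n-1}r$. The shrinker equation becomes
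\begin{equation}\label{ode}
\dot r=-\sin\theta,\qquad\dot z=\cos\theta,\qquad\kappa:=\dot\theta=q(r)\cos\theta+\tfrac z2\sin\theta .
\end{equation}
Set
\begin{equation*}
P=\tfrac12\abs x^2-n,\qquad\tau=\dot P,\qquad W=\sigma\,(r\kappa-\cos\theta).
\end{equation*}
Then $e_r\cdot\n=\dot z$ and $J_{e_z}=-\tau$, and the zeros of $W$ are the umbilics off the axis. Using $\dot\sigma/\sigma=q\sin\theta-\frac z2\cos\theta$, one computes
\begin{gather}
(\sigma\dot z)^{\textstyle\cdot}=-\tfrac12\sigma z,\qquad
(\sigma\tau)^{\textstyle\cdot}=-\sigma P,\label{id1}\\
(\sigma\sin\theta)^{\textstyle\cdot}=\sigma q,\qquad
(\sigma\kappa)^{\textstyle\cdot}=(n-1)\,\sigma\dot r\dot z/r^2,\label{id2}\\
W=\sigma\left(P\dot z-\tfrac12z\tau\right)=\sigma\,(\tau\ddot z-\dot z\dot\tau),\qquad
\dot W=\tfrac12\sigma\dot z\tau.\label{id3}
\end{gather}
A \emph{sheet} is a component of $\{\dot z\ne0\}$. On a sheet, $P$ is a function of $z$, and \eqref{id1} and \eqref{id3} give
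\begin{equation}\label{Pzz}
\cos^2\theta\;\frac{d^2P}{dz^2}=\frac z2\frac{dP}{dz}-P=-\frac{W}{\sigma\dot z}.
\end{equation}
Most of these identities also appear in \cite{pw,duan}.

By uniqueness for \eqref{ode}, the zeros of $\dot z$, $\tau$ and $\dot r$ are simple, unless $\gamma$ generates the plane, the sphere or the cylinder, respectively. We call $\gamma$ \emph{nonstandard} if it generates none of these three.

Kleene and M\o ller \cite[Theorem 2]{km} proved that a complete embedded shrinker of revolution is a plane, a sphere or a cylinder, or has a closed profile curve. If $\dot z$ has no zero, then $\gamma$ is embedded and not closed. Hence every nonstandard curve has at least two sheets.

\section{Spectrum of the stability operator}
\subsection{Modes zero and one}
\begin{lemma}\label{nodal}
If a solution in mode $k\in\{0,1\}$ has a negative eigenvalue and at least $N$ nodal domains, then $I_k\ge N$.
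\end{lemma}
\begin{proof}
The functions $\chi_Ru_\Omega$ for $N$ different nodal domains $\Omega$ are $Q_k$-orthogonal. By \eqref{cutoff} and \eqref{truncate}, $Q_k$ is negative on each of them when $R$ is large.
\end{proof}

\begin{propn}\label{transfer}
Suppose that $J_a\not\equiv0$ for every nonzero $a\in\bbR^l$. Then $I_0\ge I_1+l$, and
\begin{equation*}
\ind_F\Sigma\ge(m+1)(I_1-1).
\end{equation*}
\end{propn}
\begin{proof}
Let $U\subset\mathcal U_1$ be a finite-dimensional space on which $Q_1$ is negative definite. Choose $D=\Sigma\cap B_{R_0}(0)$ so large that it contains the supports of the elements of $U$ and $a\mapsto J_a|_D$ is injective. For $R>R_0$ and $u\in U$ we have $Q_1(u,\chi_RJ_a)=0$. By \eqref{truncate},
\begin{equation*}
Q_0(u+\chi_RJ_a)\le Q_1(u)-(m-1)\left[\mathbf 1_D\frac{(u+J_a)^2}{r^2}\right]+[\abs{\nabla\chi_R}^2J_a^2].
\end{equation*}
The first two terms define a negative definite form in $(u,a)\in U\times\bbR^l$ that does not depend on $R$. The last term tends to zero. Hence $I_0\ge\dim U+l$, and so $I_0\ge I_1+l$. Since $n+2=m+l+1$, Lemmas \ref{morse} and \ref{modes} give
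\begin{equation*}
\ind_F\Sigma\ge(I_1+l)+mI_1-(m+l+1)=(m+1)(I_1-1).\qedhere
\end{equation*}
\end{proof}

\subsection{Profile curves of small index}
For the rest of this section, $m=n$ and $\gamma$ is nonstandard.

\begin{lemma}\label{threezeros}
If $\tau$ has at least three zeros on $\gamma$, then $I_1\ge3$.
\end{lemma}
\begin{proof}
Let $s_1<s_2<s_3$ be consecutive zeros. Let $\tau_i$ equal $\tau$ on the nodal interval with right endpoint $s_i$, and zero elsewhere. If $\gamma$ is closed, the number of zeros is even, so the first of these intervals does not begin at $s_3$.

Let $w_j$ be a bump function supported near $s_j$ with $w_j(s_j)=1$. Since $\tau$ is a solution in mode 1 with eigenvalue 0, integration by parts gives
\begin{equation*}
Q_1(\tau_i,w_j)=c\,\sigma(s_j)\dot\tau(s_j)\,(\delta_{ij}-\delta_{i,j+1}).
\end{equation*}
This matrix is invertible. After replacing the $w_j$ by linear combinations, we may assume that $Q_1(\tau_i,w_j)=\delta_{ij}$. By \eqref{cutoff} and \eqref{truncate},
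\begin{equation*}
\lim_{R\to\infty}Q_1(\chi_R\tau_i-\epsilon w_i,\ \chi_R\tau_j-\epsilon w_j)=-2\epsilon\delta_{ij}+\epsilon^2Q_1(w_i,w_j),
\end{equation*}
which is negative definite for small $\epsilon>0$.
\end{proof}

\begin{lemma}\label{twozeros}
If $\tau$ has at most two zeros on $\gamma$, then either $\gamma$ is a simple closed curve or $\Sigma$ is exceptional.
\end{lemma}
\begin{proof}
The first expression for $W$ in \eqref{id3} shows that $W\to0$ at each end of $\gamma$, whether on the axis or at infinity.

Every sheet contains a zero of $\tau$. Otherwise $\dot z\tau$ has a constant sign $\epsilon$ on some sheet, and $\epsilon W$ increases strictly there. But $W=\sigma\tau\ddot z$ at a fold, so $\epsilon W\ge0$ at the beginning of the sheet and $\epsilon W\le0$ at its end. This is a contradiction.

Consequently there are exactly two sheets, each contains exactly one zero of $\tau$, and $\tau\ne0$ at the folds. The plane curve $(\tau,\dot z)$ therefore crosses the two coordinate axes alternately and transversally, away from the origin. All these crossings have the same sense of rotation. By \eqref{id3}, this means that $W$ has the same nonzero sign at all its critical points. Since $W$ is periodic or tends to zero at both ends, it vanishes nowhere on $\gamma$. By \eqref{Pzz}, $P$ is a strictly concave function of $z$ on one sheet and a strictly convex function of $z$ on the other.

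If $\gamma$ is closed, these two functions are defined on the same interval and agree at its endpoints. They differ at every interior point, so $\gamma$ is simple.

If $\gamma$ is not closed, it has exactly one fold. The concave function has a critical point and so is bounded above. Its sheet therefore ends on the axis, and $\Sigma$ is exceptional.
\end{proof}

\begin{lemma}\label{excsphere}
If $\Sigma$ is closed and exceptional, then $I_0\ge4$.
\end{lemma}
\begin{proof}
Both ends of $\gamma$ lie on the axis, so $\dot r$ runs from $1$ to $-1$ and has an odd number of zeros. Suppose it has only one. Reversing the direction of $\gamma$ and reflecting in $\{z=0\}$ if necessary, we may assume that $\dot r=1$ at the fold and that $\dot z>0$ on the first sheet. Then $\dot r>0$ on that sheet too. Since $\sigma\kappa\to0$ at the axis, \eqref{id2} gives $\kappa>0$ at the fold. But there $\kappa=\ddot z<0$, a contradiction.

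Thus $e_z\cdot\n=-\dot r$ has at least four nodal domains, and Lemma~\ref{nodal} applies.
\end{proof}

\subsection{Mode two on the embedded torus}
We use the following results of Perdomo and Wei \cite[Theorems 1.2 and 2.7, Lemma 2.3, Proposition 3.2]{pw}. For $n=2$ they are also proved in \cite{duan}. The last assertion is needed only to name the hypersurface.

\begin{thm}[Perdomo--Wei]\label{pwthm}
Let $n\ge2$, and let $\gamma$ be a simple closed solution of \eqref{ode}, with $\n$ pointing outward. Then $\gamma$ is symmetric under $z\mapsto-z$, and $\kappa>0$, $W>0$ and $z^2<2$ along $\gamma$. Moreover, $\gamma$ generates Angenent's torus.
\end{thm}

Fix such a curve, and let $(r,z)=(b,Z)$ be its fold with $Z>0$. The half $z\ge0$ consists of an outer graph $r_1(z)$ and an inner graph $r_2(z)$ over $[0,Z]$, with $r_2<b<r_1$ on $[0,Z)$. Primes will denote derivatives in $z$. Write $r_1'=-\tan\theta_1$ and $r_2'=\tan\theta_2$. Both angles increase from $0$ to $\pi/2$, with $\theta_i'>0$ on $[0,Z)$. By \eqref{ode},
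\begin{equation}\label{angle1}
\theta_1'=q(r_1)+\tfrac z2\tan\theta_1,\qquad\theta_2'=-q(r_2)+\tfrac z2\tan\theta_2 .
\end{equation}
Since $dq/dr=\frac12+\frac{n-1}{r^2}$, differentiation gives
\begin{equation}\label{angle2}
\theta_i''=\frac z2\,\theta_i'\sec^2\theta_i-\frac{n-1}{r_i^2}\tan\theta_i .
\end{equation}

We first compare the two arcs. Duan \cite{duan} uses a maximum principle of a similar kind to compare $\gamma$ with its mirror image.

\begin{lemma}\label{angles}
We have $\theta_2\ge\theta_1$ on $[0,Z]$.
\end{lemma}
\begin{proof}
The function $\delta=\theta_2-\theta_1$ extends to a smooth odd function on $(-Z,Z)$, and $\delta(Z)=0$. Suppose that $\delta/z$ has a negative minimum, attained at $z_0\in[0,Z)$.

If $z_0=0$, then $\delta'''(0)\ge0$. However, \eqref{angle2} gives $\theta_i'''=\theta_i'\,q(r_i)/r_i$ at $z=0$. By \eqref{angle1} this is positive for $i=1$ and negative for $i=2$, a contradiction.

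Hence $z_0>0$, and at this point $z\delta'=\delta<0$ and $\delta''\ge0$. Put $T_i=\tan\theta_i(z_0)$, so that $T_1>T_2>0$. The mean value theorem gives $\delta\,(1+T_1^2)\le-(T_1-T_2)$. Using this, \eqref{angle2} and $r_2<r_1$, we obtain
\begin{align*}
\delta''&=\frac z2\,\delta'(1+T_1^2)-\frac z2\,\theta_2'\,(T_1^2-T_2^2)+(n-1)\left(\frac{T_1}{r_1^2}-\frac{T_2}{r_2^2}\right)\\
&<-(T_1-T_2)\left(\frac{q(r_1)}{r_1}+\frac z2\,T_1\theta_2'\right).
\end{align*}
The last factor is clearly positive if $q(r_1)\ge0$. If $q(r_1)<0$, then $r_1^2<2(n-1)$, and the inequality $W>0$ reads
\begin{equation*}
\tfrac12r_1zT_1>n-\tfrac12r_1^2>1.
\end{equation*}
Moreover $\theta_2'>-q(r_2)>-q(r_1)>0$ by \eqref{angle1}. So the last factor is positive in this case too. Hence $\delta''<0$, a contradiction.
\end{proof}

\begin{lemma}\label{fold}
The fold satisfies $b^2+Z^2\ge2n$ and $Z^2\le\frac43$.
\end{lemma}
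\begin{proof}
Let $P_i(z)$ be the value of $P$ on the graph $r_i$, so that $P_i'(0)=0$ and $P_1(Z)=P_2(Z)$. By \eqref{Pzz} and $W>0$, the function $P_1$ is strictly concave and decreasing, $P_2$ is strictly convex and increasing, and $P_1(0)>0>P_2(0)$.

Suppose that $P_1(Z)<0$. Then $P_2<0$ on $[0,Z]$, while $P_1$ has a zero $z_1\in(0,Z)$. On $[0,z_1)$ the functions $\eta_i=-P_i'/P_i$ are nonnegative, and \eqref{Pzz} gives
\begin{equation*}
\eta_i'=\eta_i^2+\left(1+\tfrac z2\eta_i\right)\sec^2\theta_i,\qquad\eta_i(0)=0.
\end{equation*}
By Lemma~\ref{angles} and ODE comparison, $\eta_2\ge\eta_1$. This is impossible, because $\eta_1\to\infty$ at $z_1$ while $\eta_2$ stays finite. Therefore $P_1(Z)\ge0$, which is the first claim.

For the second claim we use an identity from the proof of \cite[Proposition 3.2]{pw}, which follows from \eqref{ode} and \eqref{id2}:
\begin{equation*}
\frac d{ds}\bigl(r\sigma\,(\sin\theta-z\kappa)\bigr)=\sigma P\sin^2\theta .
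\end{equation*}
Since $P_1\ge0$, it gives $\sin\theta_1\ge z\kappa=z(\sin\theta_1)'$ on the outer arc. Thus $(\sin\theta_1)/z$ is nonincreasing, and $\sin\theta_1\ge z/Z$. Because $P_1''<0$, equation \eqref{Pzz} now yields
\begin{equation*}
(Z^2-z^2)P_1''\le Z^2\left(\tfrac z2P_1'-P_1\right).
\end{equation*}
Integrate this by parts over $[0,Z]$. Since $P_1'$ is monotone and integrable, $(Z-z)P_1'\to0$ at $Z$, and we get
\begin{equation*}
\left(2-\tfrac12Z^2\right)\int_0^ZzP_1'\,dz+Z^2\int_0^ZP_1\,dz\le0.
\end{equation*}
Now $Z^2<2$ and $\int zP_1'=ZP_1(Z)-\int P_1\ge-\int P_1$. Hence $(\frac32Z^2-2)\int P_1\le0$, and $\int P_1>0$ finishes the proof.
\end{proof}

\begin{propn}\label{modetwo}
If $\gamma$ is a simple closed curve, then $I_2\ge1$.
\end{propn}
\begin{proof}
\emph{Step 1: Reduction to an inequality independent of $n$.} Let $u=(\cos\theta)_+$. By \eqref{truncate}, $Q_1(u)=-\frac12[u^2]$. Also $Q_2(u)=Q_1(u)+(n+1)[u^2/r^2]$. Write $r=r_1$, $\theta=\theta_1$ and $\xi=\frac12r^2-n-1$. By symmetry,
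\begin{equation*}
-Q_2(u)=2c\int_0^Z\sigma\cos\theta\,\frac{\xi}{r^2}\,dz .
\end{equation*}
Put $t=\frac12(r^2-b^2)\ge0$. Lemma~\ref{fold} gives $b^2\ge2n-\frac43$, and so
\begin{equation}\label{lower}
\xi\ge t-\tfrac53,\qquad r^2\ge\rho(t):=2t+\tfrac83 .
\end{equation}
In particular $\xi+3>0$. The integrand above is the product of
\begin{equation*}
\sigma\cos\theta\,\frac{\xi+3}{2(\xi+n+1)}\qquad\text{and}\qquad\frac{\xi}{\xi+3}.
\end{equation*}
The function $\xi$ decreases in $z$, and so does $\sigma\cos\theta$ by \eqref{id1}. Since $n\ge2$, both factors are decreasing, and the first is positive on $[0,Z)$. By Chebyshev's integral inequality, it suffices to show that the second has positive mean. By \eqref{lower}, this will follow from
\begin{equation}\label{goal}
\int g\,d\mu>0,\qquad g(t)=\frac{t-5/3}{t+4/3},
\end{equation}
where $\mu$ is the push-forward of the probability measure $dz/Z$ under $z\mapsto t$.

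\emph{Step 2: The density of $\mu$.} By \eqref{ode}, $d(\cos\theta)/dr=\kappa$. Hence
\begin{equation*}
\frac{d}{dt}(r\cos\theta)=\frac{\cos\theta}r+\kappa=\left(\frac r2-\frac{n-2}r\right)\cos\theta+\frac z2\sin\theta\le\frac{r\cos\theta+Z}2 .
\end{equation*}
Since $\cos\theta=0$ at $t=0$, we get $r\cos\theta\le ZE(t)$, where $E(t)=e^{t/2}-1$. The density of $\mu$ is $\cot\theta/(Zr)$. By \eqref{lower} and $Z^2\le\frac43$, it is at most
\begin{equation*}
\frac{E}{\sqrt{\rho\,(\rho-\frac43E^2)}}
\end{equation*}
wherever the radicand is positive. In particular, for $\beta>0$ the density is at most $\beta t$ wherever
\begin{equation*}
\Phi_\beta(t):=\left(\frac{E}{\beta t\rho}\right)^2+\frac{4E^2}{3\rho}\le1 .
\end{equation*}

The function $\Phi_\beta$ is convex on $[0,\infty)$. Its first term is log-convex, because $E/t=\frac12\int_0^1e^{vt/2}\,dv$ and $1/\rho$ are. Its second term is a multiple of the product of $(E/t)^2$ and $t^2/\rho$, which are nonnegative, increasing and convex.

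Now $\Phi_{3/16}(0)=1$. From $E(\frac53)<1.31$ and $E(\frac{13}6)<1.96$ we find
\begin{gather*}
\Phi_{1/4}(\tfrac53)<\Phi_{3/16}(\tfrac53)<0.489+0.382<1,\\
\Phi_{1/4}(\tfrac{13}6)<0.2673+0.7318<1 .
\end{gather*}
Thus the density of $\mu$ is at most $3t/16$ on $[0,\frac53]$, and at most $t/4$ on $[\frac53,\frac{13}6]$.

\emph{Step 3: Conclusion.} These bounds give $\mu([0,\frac{13}6])\le\frac{25}{96}+\frac{23}{96}=\frac12$. The function $g$ is increasing, with $g(\frac53)=0$ and $g(\frac{13}6)=\frac17$. Also, since $\log\frac94>0.81$,
\begin{equation*}
\int_0^{5/3}t\,g(t)\,dt=\frac{25}{18}-5+4\log\frac94>-\frac38 .
\end{equation*}
Therefore
\begin{equation*}
\int g\,d\mu>-\frac3{16}\cdot\frac38+\frac12\cdot\frac17=\frac1{14}-\frac9{128}>0 .
\end{equation*}
This proves \eqref{goal}, and so $Q_2(u)<0$.
\end{proof}

\section{$F$-unstable variations}\label{proofs}
\subsection{Proofs of the main theorems}
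\begin{proof}[Proof of Theorem~\ref{main}]
If $J_a\equiv0$ for some $a\ne0$, we may replace $m$ by $m+1$. This does not change $\kappa_0$, so by Lemma~\ref{axis} it does not change the number of nodal domains. It also strengthens the conclusion. We may therefore assume that Proposition~\ref{transfer} applies. Lemma~\ref{nodal}, applied to $e_r\cdot\n$, gives $I_1\ge N$, and hence $\ind_F\Sigma\ge(m+1)(N-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rev}]
The profile curve is nonstandard, so $\tau\not\equiv0$ and there are at least two sheets. Lemma~\ref{nodal} and Proposition~\ref{transfer} give $I_1\ge2$, $I_0\ge3$ and $\ind_F\Sigma\ge n+1$.

In case (i), Proposition~\ref{modetwo} gives $I_2\ge1$. By Lemmas \ref{morse} and \ref{modes},
\begin{equation*}
\ind_F\Sigma\ge3+2n+\left(\frac{n(n+1)}2-1\right)-(n+2)=\frac{n(n+3)}2 .
\end{equation*}

In case (ii), if $\Sigma$ is closed, Lemma~\ref{excsphere} gives $\ind_F\Sigma\ge4+2n-(n+2)=n+2$.

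In case (iii), $\gamma$ is not a simple closed curve, by Theorem~\ref{pwthm}. So $\tau$ has at least three zeros by Lemma~\ref{twozeros}. Then $I_1\ge3$ by Lemma~\ref{threezeros}, and Proposition~\ref{transfer} gives $\ind_F\Sigma\ge2n+2$.
\end{proof}

\subsection{Entropy index}
The \emph{entropy} of a hypersurface is the supremum of its Gaussian areas over all centers and scales. The \emph{entropy index} of $\Sigma$ is at least $d$ if there is a $d$-dimensional space of smooth functions with the following property: for each nonzero $f$ in it, the normal graph of $sf$ has smaller entropy than $\Sigma$ for all small $s\ne0$.

If $\Sigma$ does not split off a line, every unstable function decreases the entropy in this sense. This is shown in the proof of \cite[Theorem 0.15]{cm}; see \cite[Section 5.4]{liu} for its use for immersions. The next argument follows the latter reference.

\begin{proof}[Proof of Corollary~\ref{entropycor}]
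We may assume that $e_r\cdot\n\not\equiv0$. If $y\cdot\n\equiv0$, then restricting to an orbit on which $e_r\cdot\n\ne0$ shows that $y$ is parallel to the axis. Hence $\Sigma=\tilde\Sigma\times\bbR^p$, where $\bbR^p$ lies in the axis and $\tilde\Sigma$ does not split off a line.

In Theorem~\ref{rev} we have $p=0$, since the cylinder is excluded. In Theorem~\ref{main}, $\tilde\Sigma$ satisfies the hypotheses with the same $m$ and $N$. In both cases the bound holds for the entropy index of $\tilde\Sigma$. Taking the product with $\bbR^p$ does not change the entropy, so the bound passes to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3d}]
An exceptional surface is simply connected. Apply Theorem~\ref{rev} and Corollary~\ref{entropycor} with $n=2$.
\end{proof}

\section{Finite symmetry}\label{finite}
We finish by replacing rotations with reflections. An embedded $SO(2)$-invariant shrinker is symmetric across every hyperplane containing the axis. The case $m=2$ of the next theorem therefore contains the embedded case of Liu's theorem. For related uses of reflections in index estimates, see \cite{mr,csw}.

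\begin{thm}
Let $\Sigma$ be an embedded shrinker, and let $a_1,\dots,a_m$, $m\ge1$, be linearly independent unit vectors. Suppose that for each $i$, $\Sigma$ is symmetric across $a_i^\perp$ and $a_i\cdot\n$ takes both signs on $\Sigma_i=\Sigma\cap\{a_i\cdot x>0\}$. Then $\ind_F\Sigma\ge m+1$.
\end{thm}
\begin{proof}
Put $Q_*(f,g)=Q(f,g)+\frac12[fg]$. Since $\Sigma$ is embedded, connected and different from $a_i^\perp$, it meets $a_i^\perp$ orthogonally. Hence $\Sigma_i$ is connected, $a_i\cdot\n$ vanishes on $\partial\Sigma_i$, and $H$ is even under each reflection.

Let $u_i$ be the positive part of $a_i\cdot\n$ on $\Sigma_i$, extended by zero. As in \eqref{truncate}, $Q_*(\chi_Ru_i)\to0$. The function $u_i$ is nonzero and vanishes on an open subset of $\Sigma_i$. By unique continuation, it is not a weak solution of $Lu=\frac12u$ in $\Sigma_i$. So there is $w_i\in C_c^\infty(\Sigma_i)$ with $Q_*(u_i,w_i)=1$, and then $Q_*(\chi_Ru_i-\epsilon w_i)<0$ for small $\epsilon>0$ and large $R$.

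An embedded shrinker on which $H$ does not change sign is a round $S^k\times\bbR^{n-k}$ \cite[Theorem 0.17]{cm}, and these do not satisfy the hypothesis. So the positive and negative parts $H_\pm$ are both nonzero. By \eqref{known} and \eqref{cutoff}, $Q_*$ is negative definite on the span $V$ of $\chi_RH_+$ and $\chi_RH_-$ for large $R$.

Fix such an $R$ and put $D=\Sigma\cap B_{R+2}(0)$. Let $\mathcal E$ be the sum of the Dirichlet eigenspaces of $-L$ on $D$ with eigenvalues less than $-\frac12$, and define
\begin{equation*}
T\colon\mathcal E\to\bbR^m,\qquad Tf=\bigl([f\,a_j\cdot x]\bigr)_{j=1}^m .
\end{equation*}
The lowest Dirichlet eigenvalue of $D\cap\Sigma_i$ is less than $-\frac12$. The odd extension $\psi_i$ of a nonnegative lowest eigenfunction therefore belongs to $\mathcal E$. By oddness, $[\psi_ix]$ is a positive multiple of $a_i$. Since the Gram matrix of the $a_i$ is invertible, $T$ is surjective.

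The orthogonal projection onto $\mathcal E$ is injective on $V$ and commutes with the reflections. The image of $V$ thus consists of functions that are even under every reflection, and so it lies in $\ker T$. Hence $\dim\mathcal E\ge m+2$.

Finally, let $\mathcal N$ be the space of functions $y\cdot\n$. For $f\in\mathcal E$ and $v\in\mathcal N$,
\begin{equation*}
\lim_{S\to\infty}Q(f+\chi_Sv)=Q_*(f)-\tfrac12[(f+v)^2],
\end{equation*}
which is negative definite in $(f,v)$. Thus $\ind\Sigma\ge m+2+\dim\mathcal N$. Since $\dim\mathcal T\le1+\dim\mathcal N$, Lemma~\ref{morse} completes the proof.
\end{proof}

\begin{thebibliography}{CSW23}

\bibitem[Aie18]{aiex}
N.~S. Aiex.
\newblock Index estimate of self-shrinkers in $\bbR^3$ with asymptotically conical ends.
\newblock arXiv:1803.09852.

\bibitem[Ang92]{angenent}
S.~B. Angenent.
\newblock Shrinking doughnuts.
\newblock In {\em Nonlinear diffusion equations and their equilibrium states, 3}, pages 21--38. Birkh\"auser, 1992.

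\bibitem[BK20a]{bk1}
Y.~Berchenko-Kogan.
\newblock Bounds on the index of rotationally symmetric self-shrinking tori.
\newblock arXiv:2004.06217.

\bibitem[BK20b]{bk2}
Y.~Berchenko-Kogan.
\newblock Numerically computing the index of mean curvature flow self-shrinkers.
\newblock arXiv:2007.06094.

\bibitem[BS18]{bs}
J.~Baldauf and A.~Sun.
\newblock Sharp entropy bounds for plane curves and dynamics of the curve shortening flow.
\newblock arXiv:1808.03936.

\bibitem[Cho90]{choe}
J.~Choe.
\newblock Index, vision number and stability of complete minimal surfaces.
\newblock {\em Arch. Rational Mech. Anal.}, 109:195--212, 1990.

\bibitem[CM12]{cm}
T.~H. Colding and W.~P. Minicozzi, II.
\newblock Generic mean curvature flow I: generic singularities.
\newblock {\em Ann. of Math. (2)}, 175:755--833, 2012.

\bibitem[CSW23]{csw}
A.~Carlotto, M.~B. Schulz, and D.~Wiygul.
\newblock Spectral estimates for free boundary minimal surfaces via Montiel--Ros partitioning methods.
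\newblock arXiv:2301.03055.

\bibitem[CZ13]{cz}
X.~Cheng and D.~Zhou.
\newblock Volume estimate about shrinkers.
\newblock {\em Proc. Amer. Math. Soc.}, 141:687--696, 2013.

\bibitem[DK17]{dk}
G.~Drugan and S.~J. Kleene.
\newblock Immersed self-shrinkers.
\newblock {\em Trans. Amer. Math. Soc.}, 369:7213--7250, 2017.

\bibitem[Dru15]{drugan}
G.~Drugan.
\newblock An immersed $S^2$ self-shrinker.
\newblock {\em Trans. Amer. Math. Soc.}, 367:3139--3159, 2015.

\bibitem[Dua26]{duan}
X.~Duan.
\newblock Uniqueness of the embedded self-shrinking torus of revolution in $\bbR^3$.
\newblock arXiv:2612.01802.

\bibitem[Hus13]{hussey}
C.~Hussey.
\newblock Classification and analysis of mean curvature flow self-shrinkers.
\newblock arXiv:1303.0354.

\bibitem[Imp14]{impera}
D.~Impera.
\newblock Rigidity and gap results for low index properly immersed self-shrinkers in $\bbR^{m+1}$.
\newblock arXiv:1408.3479.

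\bibitem[IRS20]{irs}
D.~Impera, M.~Rimoldi, and A.~Savo.
\newblock Index and first Betti number of $f$-minimal hypersurfaces and self-shrinkers.
\newblock {\em Rev. Mat. Iberoam.}, 36:817--840, 2020.

\bibitem[KM14]{km}
S.~Kleene and N.~M. M{\o}ller.
\newblock Self-shrinkers with a rotational symmetry.
\newblock {\em Trans. Amer. Math. Soc.}, 366:3943--3963, 2014.

\bibitem[Liu16]{liu}
Z.~H. Liu.
\newblock The index of shrinkers of the mean curvature flow.
\newblock arXiv:1603.06539.

\bibitem[McG12]{mcgonagle}
M.~McGonagle.
\newblock Gaussian harmonic forms and two-dimensional self-shrinkers.
\newblock arXiv:1203.6704.

\bibitem[MR91]{mr}
S.~Montiel and A.~Ros.
\newblock Schr\"odinger operators associated to a holomorphic map.
\newblock In {\em Lecture Notes in Math.} 1481, pages 147--174. Springer, 1991.

\bibitem[PW26]{pw}
O.~Perdomo and G.~Wei.
\newblock Kleene--M{\o}ller's conjecture on compact embedded rotational self-shrinker.
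\newblock arXiv:2612.03285.

\bibitem[Urb90]{urbano}
F.~Urbano.
\newblock Minimal surfaces with low index in the three-dimensional sphere.
\newblock {\em Proc. Amer. Math. Soc.}, 108:989--992, 1990.

\end{thebibliography}
\end{document}
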